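\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\FW}{\operatorname{FW}}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\title{Convexity of the spectra of locally positive semidefinite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

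\begin{document}
\emergencystretch=2em
\maketitle

\begin{abstract}
A Hermitian matrix of order $n$ is $k$-locally positive semidefinite
if its principal submatrices of order $k$ are positive semidefinite.
We prove that the ordered spectra of such real matrices form a convex
set if and only if $k\in\{1,n-1,n\}$. The unordered spectra of such
complex matrices form a convex set if and only if
\[
 k\in\{1,n-1,n\}\qquad\text{or}\qquad(n,k)=(4,2),
\]
and in these cases they fill the G\aa rding cone of the $k$th
elementary symmetric function. This settles a tightness problem left
open by Johnston, Moein, Pereira, and Plosker. The obstruction to
convexity is a cusp, whose exact order we find in the real case: for
$2\leq k\leq n-2$, the largest $y$ for which
$(1,\dots,1,-s,\dots,-s,-y)$, with $k$ ones, is a spectrum satisfies
\[
 1/k-y\asymp s^{1/k},\qquad s\downarrow0.
\]
The proof uses a spectral projection as a test matrix of small factor
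width and shows that each of its sparse summands is nearly null.
We also decide when the known spectral criterion for absolute
$k$-incoherence of a quantum state is necessary.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A Hermitian matrix is \emph{$k$-locally positive semidefinite} if all
its principal submatrices of order $k$ are positive semidefinite.
These matrices form the dual of the cone of matrices of factor width
at most $k$ \cite{Boman}. They arise in sparse relaxations of
semidefinite programs \cite{BDMS} and as witnesses of multilevel
quantum coherence \cite{Ringbauer,JMPP}. For $k$ less than the order,
they can have negative eigenvalues. The problem of describing their
spectra is studied in \cite{BDSS,Kozhasov,JMPP,ABDLR}.

In what follows, $\F$ is $\R$ or $\C$, and a Hermitian matrix over
$\R$ is a real symmetric matrix. We use $X^*$ for the conjugate
transpose, $X[S]$ for the principal submatrix on an index set $S$,
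$\ee_i$ for the coordinate vectors, and $\mathbf1$ for the all-ones
vector. The symbol $a^{[r]}$ stands for $r$ copies of $a$. Constants
implied by $O(\cdot)$, $\lesssim$, and $\asymp$ depend only on $n$
unless stated otherwise.

Let $\Lambda_\F(n,k)\subseteq\R^n$ be the set of eigenvalue vectors,
listed in any order, of the $k$-locally positive semidefinite matrices
of order $n$ over $\F$. Let $\Lambda_\F^\downarrow(n,k)$ be its subset
of nonincreasing vectors. Both are closed cones, and convexity of the
first implies convexity of the second. Adding a positive semidefinite
matrix with the same eigenvectors shows, as in \cite{Kozhasov}, that
\begin{equation}\label{eq:monotone}
 \Lambda_\F(n,k)+\R_+^n\subseteq\Lambda_\F(n,k).
\end{equation}
The $j$th elementary symmetric function $e_j$ of the eigenvalues is
the sum of the principal minors of order $j$. Hence
\begin{equation}\label{eq:garding}
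 \Lambda_\R(n,k)\subseteq\Lambda_\C(n,k)\subseteq
 \Gamma(n,k):=\{\lambda\in\R^n:e_1(\lambda),\dots,e_k(\lambda)\geq0\}.
\end{equation}
The \emph{G\aa rding cone} $\Gamma(n,k)$ is convex
\cite{Garding,Renegar}, and all three sets coincide when
$k\in\{1,n-1,n\}$ \cite[Theorem~2.2]{BDSS}.

For the remaining values of $k$, Blekherman, Dey, Shu, and Sun
\cite{BDSS} asked whether $\Lambda_\R(n,k)$ is convex. Kozhasov
\cite{Kozhasov} showed that $\Lambda_\R(4,2)$ is not, and raised the
same question for ordered spectra. Acevedo, Blekherman, Debus, Lee,
and Riener \cite{ABDLR} recently proved that $\Lambda_\R(n,k)$ is
nonconvex whenever $2\leq k\leq n-2$. They also proved that
$\Lambda^\downarrow_\R(4,2)$ is nonconvex; to our knowledge, this is
the only intermediate pair for which the ordered question has been
decided. Over $\C$, Johnston, Moein, Pereira, and Plosker \cite{JMPP}
left open whether $\Lambda_\C(n,k)=\Gamma(n,k)$ for intermediate $k$.
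They found numerical evidence for equality in the smallest case
$(4,2)$, where it fails over $\R$.

\begin{theorem}[Convexity]\label{thm:main}
Let $1\leq k\leq n$.
\begin{enumerate}
\item The set $\Lambda_\R^\downarrow(n,k)$ is convex if and only if
$k\in\{1,n-1,n\}$.
\item The set $\Lambda_\C(n,k)$ is convex if and only if
$k\in\{1,n-1,n\}$ or $(n,k)=(4,2)$. In these cases
$\Lambda_\C(n,k)=\Gamma(n,k)$.
\item If $3\leq k\leq n-2$, then $\Lambda_\C^\downarrow(n,k)$ is not
convex.
\end{enumerate}
\end{theorem}

Part 1 implies the general nonconvexity theorem of \cite{ABDLR}. The
proof given there excludes an average of permutations of one spectrum.
Such an average gives no information on ordered spectra, since all the
averaged vectors have the same ordered form. We study instead the
boundary near that spectrum. For $2\leq k\leq n-2$, put
\begin{equation}\label{eq:slice}
 v(s,y)=\bigl(1^{[k]},(-s)^{[n-k-1]},-y\bigr),\qquad
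 y_\F(s)=\max\{y\geq s:v(s,y)\in\Lambda_\F(n,k)\}.
\end{equation}
The vector $v(0,1/k)$ is the spectrum of the $k$-locally positive
semidefinite matrix $(I_{k+1}-\mathbf1\mathbf1^*/k)\oplus0$; see
\cite{BDMS,ABDLR}.

\begin{theorem}[Cusp]\label{thm:cusp}
Let $2\leq k\leq n-2$. For all sufficiently small $s>0$, the maxima in
\eqref{eq:slice} exist and
\begin{equation}\label{eq:real-cusp}
 1/k-y_\R(s)\asymp s^{1/k}.
\end{equation}
If $k\geq3$, then also
\begin{equation}\label{eq:complex-cusp}
 \lim_{s\downarrow0}\frac{1/k-y_\C(s)}{s}=\infty.
\end{equation}
\end{theorem}

The G\aa rding cone forces only a loss of order $s$, and the exponent
in \eqref{eq:real-cusp} does not depend on $n$.

Our method comes from the sparse test-matrix principle of Luo and Yang
\cite[Section~3]{LuoYang}. To bound the least eigenvalue of a Hadamard
product, they pair a matrix with test matrices built from its own
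spectral projections, after showing that these have small factor
width. We choose a projection on which the positive and negative
eigenvalues nearly balance. The pairing is then a small sum of
nonnegative terms, one for each sparse summand, so every summand is
nearly null. This restricts the signs or phases of certain coordinates,
and the restrictions are incompatible unless the balance fails by a
definite amount.

In Section~\ref{sec:proof} we deduce both theorems from a lemma on
this defect, and we treat the pair $(4,2)$ and the sharpness of the
exponent. The lemma is proved in Section~\ref{sec:defect}.
Section~\ref{sec:comparison} compares the result with the G\aa rding
bound, Section~\ref{sec:consequences} applies it to convex hulls and
quantum states, and Section~\ref{sec:conclusions} records what remains
open.

\section{Proof, the exceptional pair, and sharpness}\label{sec:proof}

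\subsection{The trace defect and the main proofs}

\begin{definition}[Type and trace defect]\label{def:type}
Let $p,m\geq2$ and $n=p+m$. A Hermitian matrix of order $n$ has
\emph{type $(p,m)$} if it is $p$-locally positive semidefinite and its
spectrum is
\[
 \bigl(1^{[p-1]},x,(-s)^{[m]}\bigr),\qquad 0<x\leq1,\quad s>0.
\]
Its \emph{trace defect} is $\delta=1-ms/x$.
\end{definition}

\begin{lemma}[Trace defect]\label{lem:defect}
Every matrix of type $(p,m)$ has $\delta\geq0$. Moreover:
\begin{enumerate}
\item There is $x_0=x_0(n)>0$ such that $\delta\gtrsim x^{1/m}$ for
every real matrix of type $(p,m)$ with $x\leq x_0$.
\item If $m\geq3$, then for every $L>0$ there is $x_0=x_0(n,L)>0$ such
that $\delta\geq Lx$ for every complex matrix of type $(p,m)$ with
$x\leq x_0$.
\end{enumerate}
\end{lemma}

The proof of Lemma~\ref{lem:defect} occupies Section~\ref{sec:defect}.
To apply it to the vectors $v(s,y)$, we use a standard inertia
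argument. The related complementary-minor formula is used in
\cite{BDSS}.

\begin{lemma}[Inversion]\label{lem:inversion}
If a $k$-locally positive semidefinite matrix $H$ of order $n$ has $k$
positive and $n-k$ negative eigenvalues, then $-H^{-1}$ is
$(n-k)$-locally positive semidefinite.
\end{lemma}
\begin{proof}
Suppose that $z^*H^{-1}z>0$ for a vector $z$ vanishing on a $k$-set
$S$. Put $u=H^{-1}z$. Then $u^*Hu>0$, and $f^*Hu=0$ for every $f$
supported on $S$. Thus $u$ is not supported on $S$, and $H$ is positive
semidefinite on the $(k+1)$-dimensional space spanned by $u$ and the
$\ee_i$, $i\in S$. This space meets the $(n-k)$-dimensional span of the
negative eigenvectors nontrivially, a contradiction.
\end{proof}

Apply Lemma~\ref{lem:inversion} in both directions to the involution
$H\mapsto-sH^{-1}$. For $0<s\leq y$, it shows that
$v(s,y)\in\Lambda_\F(n,k)$ if and only if there is a matrix of type
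$(n-k,k)$ over $\F$ with negative eigenvalue $-s$ and
\begin{equation}\label{eq:dictionary}
 x=s/y,\qquad \delta=1-ky.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Since $\delta\geq0$, every admissible $y$ in \eqref{eq:slice} is at
most $1/k$. By Proposition~\ref{prop:sharp} below and
\eqref{eq:dictionary}, admissible values exist for small $s$, and
\[
 1/k-O(s^{1/k})\leq y_\R(s)\leq y_\C(s)\leq1/k.
\]
In particular, $x=s/y_\F(s)\asymp s$. The two parts of
Lemma~\ref{lem:defect}, with $m=k$, now give the lower bound in
\eqref{eq:real-cusp} and the limit \eqref{eq:complex-cusp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k\in\{1,n-1,n\}$, equality holds in \eqref{eq:garding} and all the
sets in question are convex. The complex pair $(4,2)$ is
Proposition~\ref{prop:four} below.

Let $2\leq k\leq n-2$, and fix a small $s_1>0$. The vectors $v(0,1/k)$
and $v(s_1,y_\R(s_1))$ lie in $\Lambda_\F^\downarrow(n,k)$ for both
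fields. If this set is convex, it contains the segment between them,
so
\[
 1/k-y_\F(s)\leq\frac{s}{s_1}\bigl(1/k-y_\R(s_1)\bigr),
 \qquad 0<s\leq s_1.
\]
This contradicts \eqref{eq:real-cusp} if $\F=\R$, and
\eqref{eq:complex-cusp} if $\F=\C$ and $k\geq3$. Parts 1 and 3 follow,
as does part 2 for $k\geq3$.

Finally, let $k=2$ and $m=n-2\geq3$. For $0<x\leq1$, the vector
$(1,x,-x/(1+x))$ lies in $\Gamma(3,2)=\Lambda_\C(3,2)$. A direct sum
with a zero matrix shows that it lies in $\Lambda_\C(n,2)$ after
padding with zeros. Suppose that $\Lambda_\C(n,2)$ is convex. Averaging
over the last $m$ positions of the negative entry gives a matrix of
type $(2,m)$ with
\[
 s=\frac{x}{m(1+x)},\qquad \delta=\frac{x}{1+x}<x.
\]
For small $x$ this contradicts Lemma~\ref{lem:defect}(2).
\end{proof}

\subsection{The exceptional pair}

Circulant matrices are used in \cite{JMPP} for $k=n-1$. For the pair
$(4,2)$, we border a circulant by a constant column.

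\begin{proposition}\label{prop:four}
One has $\Lambda_\C(4,2)=\Gamma(4,2)$.
\end{proposition}
\begin{proof}
Let $\lambda\in\Gamma(4,2)$ be nonincreasing. Since
$2e_2(\lambda)=e_1(\lambda)^2-\|\lambda\|^2$, subtracting a nonnegative
multiple of $\mathbf1$ makes $e_2$ vanish while $e_1$ stays
nonnegative. By \eqref{eq:monotone}, we may thus assume that
$e_2(\lambda)=0$ and $e_1(\lambda)=\|\lambda\|>0$. Then
$\lambda_4\leq0$, because otherwise $e_2(\lambda)>0$. Also
$\lambda_2\geq0$, because otherwise $e_1(\lambda)<\lambda_1$. Put
\[
 q=\lambda_1+\lambda_3,\qquad
 \nu=-\frac{\lambda_1\lambda_3}{q},\qquad
 a=-\frac{\lambda_2\lambda_4}{q},\qquad
 d=\frac{q+\nu}{3}
  =\frac{\lambda_1^2+\lambda_1\lambda_3+\lambda_3^2}{3q}.
\]
Here $q\geq e_1(\lambda)/2>0$, so $a\geq0$ and $d>0$. The equation
$e_2(\lambda)=0$ reads $a+\nu=\lambda_2+\lambda_4$.

Let $D$ be a Hermitian circulant of order $3$ with eigenvalue $\nu$ on
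$\mathbf1$ and remaining eigenvalues $\lambda_1,\lambda_3$. Its
diagonal entries equal $d$. Its principal minors of order $2$ are equal
and have sum $\nu q+\lambda_1\lambda_3=0$. Hence
\begin{equation}\label{eq:bordered}
 H=\begin{pmatrix}a&\sqrt{ad}\,\mathbf1^*\\
                  \sqrt{ad}\,\mathbf1&D\end{pmatrix}
\end{equation}
has a nonnegative diagonal and vanishing principal minors of order $2$.
It has the eigenvalues $\lambda_1,\lambda_3$, together with those of
\[
 \begin{pmatrix}a&\sqrt{3ad}\\ \sqrt{3ad}&\nu\end{pmatrix}.
\]
This last matrix has trace $\lambda_2+\lambda_4$ and determinant
$a(\nu-3d)=-aq=\lambda_2\lambda_4$.
\end{proof}

\subsection{Sharpness of the exponent}

\begin{proposition}\label{prop:sharp}
Let $p,m\geq2$. For every sufficiently small $s>0$ there is a real
matrix of type $(p,m)$ with negative eigenvalue $-s$ and trace defect
$\delta=O(s^{1/m})$.
\end{proposition}
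\begin{proof}
\emph{Construction.}
Let $\eps>0$ be small, and let $c\in(0,1]$ be a constant fixed below.
The implied constants do not depend on $c$ until then. Put
\[
 \eta^2=c\,\eps^m,\qquad
 b_i=(-1)^i\eps^{\lceil i/2\rceil-1/2},\qquad i\in\{1,\dots,m+1\},
\]
with $\eta>0$, and call $\lceil i/2\rceil$ the \emph{level} of $i$.
Let $V$ be the $n\times p$ matrix with rows
$\ee_1^*,\dots,\ee_{p-1}^*$ and
\[
 u_i=(b_i\,i,\ b_i\,i^2,\ \dots,\ b_i\,i^{p-1},\ \eta),
 \qquad i\in\{1,\dots,m+1\}.
\]
We claim that every $p\times p$ submatrix $V_S$ is invertible and
\begin{equation}\label{eq:sharp-claim}
 \eta^2\|V_S^{-1}\|^2\leq1+O(\eps).
\end{equation}

\emph{Reduction to one block.}
Suppose that $V_S$ contains the rows $u_h$, $h\in U$, and omits the
rows $\ee_\ell^*$, $\ell\in R$. Then $|U|=|R|+1$. After permutations,
\[
 V_S=\begin{pmatrix}I&0\\E&T\end{pmatrix},\qquad
 \|E\|=O(\sqrt\eps),\qquad
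 T=\bigl[\,(b_h\,h^\ell)_{h\in U,\,\ell\in R}\ \ \ \eta\mathbf1\,\bigr].
\]
If $T$ is invertible, then
$\|V_S^{-1}\|^2\leq1+(1+\|E\|^2)\|T^{-1}\|^2$. Since
$\eta^2\leq\eps$, it suffices to prove \eqref{eq:sharp-claim} for $T$.
This is clear if $R$ is empty, so assume that it is not.

\emph{Estimate of the block.}
The matrix $A=(h^\ell)_{h\in U,\,\ell\in R}$ is a generalized
Vandermonde matrix, so its minors are positive \cite{Pinkus}. Let $A_h$
be obtained by deleting row $h$, and put $\nu_h=\pm\det(A_h)/b_h$, with
signs alternating along $U$. Then $\nu^*$ annihilates all columns of
$T$ except the last, and $|\nu_h|\asymp1/|b_h|$.

Let $i<j$ be the two largest elements of $U$. If they have the same
level, then $b_i=-b_j$. So $\nu_i,\nu_j$ are comparable and have the
same sign, while all other $\nu_h$ are $O(\eps|\nu_j|)$. In this case
$i$ is odd and at most $m$. For small $\eps$ we obtain, with
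$\kappa=\kappa(n)>0$,
\begin{equation}\label{eq:same-level}
 \frac{\|\nu\|^2}{(\sum_h\nu_h)^2}\leq1-\kappa,
 \qquad b_i^2\geq\eps^m.
\end{equation}
If the levels differ, then $\nu_h=O(\eps|\nu_j|)$ for all $h\ne j$, and
\begin{equation}\label{eq:different-level}
 \frac{\|\nu\|^2}{(\sum_h\nu_h)^2}=1+O(\eps),
 \qquad b_i^2\geq b_j^2/\eps^2\geq\eps^{m-1}.
\end{equation}
Now suppose that $T\binom{\alpha}{\beta}=z$, where $\beta$ is a scalar.
Multiplication by $\nu^*$ gives
$\eta\beta=\nu^*z/\sum_h\nu_h=O(\|z\|)$. The rows other than $j$ then
give $\|\alpha\|=O(\|z\|/|b_i|)$, because $A_j$ is invertible. Thus $T$
is invertible and
\[
 \eta^2\|T^{-1}\|^2\leq
 \frac{\|\nu\|^2}{(\sum_h\nu_h)^2}+O\Bigl(\frac{\eta^2}{b_i^2}\Bigr).
\]
In case \eqref{eq:same-level}, the right-hand side is at most $1$ once
$c=c(n)$ is small enough. In case \eqref{eq:different-level}, it is
$1+O(\eps)$. This proves \eqref{eq:sharp-claim}.

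\emph{The spectrum.}
By \eqref{eq:sharp-claim}, $VV^*-s_0I$ is $p$-locally positive
semidefinite for $s_0=(1-K\eps)\eta^2$ and a suitable $K=K(n)$. We have
\[
 V^*V=\begin{pmatrix}I_{p-1}+O(\eps)&O(\eta\sqrt\eps)\\
                     O(\eta\sqrt\eps)&(m+1)\eta^2\end{pmatrix}.
\]
Its $p-1$ largest eigenvalues are $1+O(\eps)$. Taking the determinant
shows that the last one is $\theta=(m+1)\eta^2(1+O(\eps))$. Use
\eqref{eq:monotone} to raise the $p-1$ largest eigenvalues of
$VV^*-s_0I$ to their maximum, and divide by this maximum. The result
has type $(p,m)$, with
\[
 s=c\,\eps^m(1+O(\eps)),\qquad
 \delta=1-\frac{ms_0}{\theta-s_0}=O(\eps).
\]
As $s$ depends continuously on $\eps$, it takes all sufficiently small
positive values.
\end{proof}

\section{Proof of the trace-defect lemma}\label{sec:defect}

We first decompose a spectral projection into sparse summands and show
that each is nearly null. We then turn this into inequalities between
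pairs of coordinates, which we analyze separately over $\R$ and $\C$.

Fix a matrix $H$ of type $(p,m)$. Let $w$ be a unit eigenvector for
$x$, let $W$ be the $(m+1)$-dimensional span of $w$ and the negative
eigenvectors, and let $\Pi$ be the orthogonal projection onto $W$. With
$\sigma=s/x=(1-\delta)/m$, we have
\begin{equation}\label{eq:restriction}
 H\Pi/x=(1+\sigma)ww^*-\sigma\Pi,\qquad \tr(H\Pi)=x\delta.
\end{equation}

\subsection{The test matrix and its sparse summands}

Let $\FW_p(n)$ be the cone generated by the matrices $zz^*$, where $z$
has at most $p$ nonzero entries. Local positivity gives $z^*Hz\geq0$
for every such $z$. By \cite[Lemma~3.4]{LuoYang}, an orthogonal
projection of rank $r\geq1$ belongs to $\FW_{n-r+1}(n)$. Hence
$\Pi\in\FW_p(n)$, and \eqref{eq:restriction} gives $\delta\geq0$.
To estimate individual summands we need an explicit decomposition. The
classical one is supplied by the Cauchy--Binet formula.

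Choose a $(p-1)\times n$ matrix $A$ with kernel $W$, and write $A_S$
for its submatrix of columns indexed by $S$. As in the maximal-volume
method \cite{GTZ}, choose a $(p-1)$-set $J$ maximizing $|\det A_J|$,
and replace $A$ by $A_J^{-1}A$. Index the rows by $J$. Then $A_J=I$,
and all maximal minors of $A$ have modulus at most $1$. In particular,
$|A_{\ell i}|\leq1$ for all $\ell,i$, and
$\det(AA^*)\leq N:=\binom{n}{p-1}$.

For $S=\{i_1<\dots<i_p\}$, put
\[
 \xi_S=\sum_{r=1}^p(-1)^{r-1}\det\bigl(A_{S\setminus\{i_r\}}\bigr)\ee_{i_r}.
\]
For any vector $z$, the number $z^*\xi_S$ is the minor on the columns
$S$ of the matrix $\binom{z^*}{A}$. It follows that $A\xi_S=0$. By the
Cauchy--Binet formula, $\sum_S|z^*\xi_S|^2$ is the Gram determinant of
the rows of this matrix, namely $\det(AA^*)\|\Pi z\|^2$. Therefore
\[
 \sum_{|S|=p}\xi_S\xi_S^*=\det(AA^*)\,\Pi.
\]
Pairing this identity with $H$ gives a sum of nonnegative terms, so
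\begin{equation}\label{eq:near-null}
 0\leq\xi_S^*H\xi_S\leq Nx\delta\qquad(|S|=p).
\end{equation}

The vectors
\[
 g_i=\ee_i-\sum_{\ell\in J}A_{\ell i}\ee_\ell,\qquad i\notin J,
\]
form a basis of $W$. Their Gram matrix is $\succeq I$, and
$\|g_i\|^2\leq n$. A vector of $W$ is determined by its coordinates
outside $J$. Hence, for $\ell\in J$ and distinct $i,j\notin J$,
\begin{equation}\label{eq:circuits}
 \xi_{J\cup\{i\}}=\pm g_i,\qquad
 \xi_{(J\setminus\{\ell\})\cup\{i,j\}}
 =\pm(A_{\ell j}g_i-A_{\ell i}g_j).
\end{equation}
The relative sign in the second formula is forced by the vanishing of
coordinate $\ell$.

\subsection{Phase inequalities}

Define $M_{ij}=g_i^*Hg_j/x$ for $i,j\notin J$. For a fixed $\ell\in J$,
write
\[
 b_i=A_{\ell i},\qquad
 u_{ij}=b_i\overline{b_j}M_{ij},\qquad t_{ij}=\re u_{ij}.
\]
Then $|b_i|\leq1$ and $u_{ji}=\overline{u_{ij}}$, and
\begin{equation}\label{eq:triple}
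 u_{ij}u_{jh}u_{hi}=|b_ib_jb_h|^2M_{ij}M_{jh}M_{hi}.
\end{equation}

\begin{lemma}[Phase inequalities]\label{lem:phase}
Put $\eps=\delta+x$. There are positive constants $\kappa,K,\eps_0$,
depending only on $n$, with the following property. If
$\eps\leq\eps_0$, then for every $\ell\in J$ and all distinct
$i,j,h\notin J$,
\begin{gather}
 \kappa\leq|M_{ij}|\leq K,\qquad
 \re(M_{ij}M_{jh}M_{hi})\geq\kappa,\label{eq:M}\\
 -K\eps\leq t_{ij}\leq-\kappa x+K\eps\bigl(|b_i|^2+|b_j|^2\bigr).
 \label{eq:t}
\end{gather}
\end{lemma}
\begin{proof}
We may assume $\delta\leq1/2$, so that $1/(2m)\leq\sigma\leq1/m$. In
particular, $\|Hf\|\leq x\|f\|$ for $f\in W$, and $|M_{ij}|\leq n$. By
\eqref{eq:near-null} and \eqref{eq:circuits},
\begin{equation}\label{eq:diagonal}
 0\leq M_{ii}\leq N\delta,\qquad
 |b_j|^2M_{ii}+|b_i|^2M_{jj}-2t_{ij}\leq N\delta.
\end{equation}
This proves the lower bound in \eqref{eq:t}.

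\emph{Minors of $M$.}
Let $U$ be $\{i,j\}$ or $\{i,j,h\}$, and let $w_U$ be the orthogonal
projection of $w$ onto the span of the $g_r$, $r\in U$. By
\eqref{eq:restriction}, the compression of $H/x$ to this span has the
eigenvalue $-\sigma$ with multiplicity $|U|-1$, and the further
eigenvalue $\theta=(1+\sigma)\|w_U\|^2-\sigma$.

Put $\hat g_i=g_i/\|g_i\|$. Since $M_{ii}\geq0$, we have
$|\hat g_i^*w|^2\geq\sigma/(1+\sigma)$. The Gram matrix of
$\hat g_i,\hat g_j$ is $\succeq I/n$, so
$\rho=|\hat g_i^*\hat g_j|\leq1-1/n$. Consequently,
\[
 \frac{2\sigma}{1+\sigma}\leq|\hat g_i^*w|^2+|\hat g_j^*w|^2
 \leq(1+\rho)\|w_U\|^2,\qquad
 \theta\geq\sigma\,\frac{1-\rho}{1+\rho}\geq\frac{\sigma}{2n}.
\]
The minor $\det M[U]$ equals $\theta(-\sigma)^{|U|-1}$ times the Gram
determinant of the $g_r$, $r\in U$, which is at least $1$. Expanding
the minors of orders $2$ and $3$ and using \eqref{eq:diagonal}, we get
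\[
 |M_{ij}|^2\geq\frac{\sigma^2}{2n},\qquad
 2\re(M_{ij}M_{jh}M_{hi})\geq\frac{\sigma^3}{2n}-(N\delta)^3.
\]
This proves \eqref{eq:M} for small $\eps_0$.

\emph{The upper bound.}
For $\alpha,\beta\in\F$, put $f=\alpha g_i+\beta g_j$ and
$\tau=\alpha b_i+\beta b_j$. The vector $f+\tau\ee_\ell$ is supported
on the $p$-set $(J\setminus\{\ell\})\cup\{i,j\}$. Since $H\preceq I$
and $\|Hf\|\leq x\|f\|$,
\[
 0\leq(f+\tau\ee_\ell)^*H(f+\tau\ee_\ell)
 \leq f^*Hf+2|\tau|^2+x^2\|f\|^2.
\]
Here $\|f\|^2\leq2n(|\alpha|^2+|\beta|^2)$. Divide by $x$ and put
$\Delta=N\delta+2nx$. As $\alpha,\beta$ are arbitrary,
\[
 \begin{pmatrix}
 \Delta+2|b_i|^2/x&M_{ij}+2\overline{b_i}b_j/x\\
 M_{ji}+2\overline{b_j}b_i/x&\Delta+2|b_j|^2/x
 \end{pmatrix}\succeq0.
\]
The terms in $|b_ib_j|^2$ cancel in the determinant, leaving
\[
 t_{ij}\leq-\frac x4\bigl(|M_{ij}|^2-\Delta^2\bigr)
 +\frac\Delta2\bigl(|b_i|^2+|b_j|^2\bigr).
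\]
Since $\Delta=O(\eps)$ and $|M_{ij}|$ is bounded below, the upper bound
in \eqref{eq:t} follows after adjusting the constants.
\end{proof}

\subsection{The real case}

\begin{proof}[Proof of Lemma~\ref{lem:defect}(1)]
Suppose first that $\eps\leq\eps_0$. Fix $\ell\in J$, and label the
indices outside $J$ so that $|b_1|\geq\dots\geq|b_{m+1}|$. Over $\R$ we
have $|t_{ij}|\asymp|b_ib_j|$. Thus \eqref{eq:t} gives
$|b_1b_2|\lesssim\eps$.

Consider three consecutive indices $r,r+1,r+2$. By \eqref{eq:triple}
and \eqref{eq:M}, the product of their three numbers $t_{ij}$ is
nonnegative, so $t_{ij}\geq0$ for some pair $i<j$ among them. For this
pair, \eqref{eq:t} gives $|b_ib_j|\lesssim\eps b_i^2$, and hence
\[
 |b_{r+2}|\leq|b_j|\lesssim\eps|b_i|\leq\eps|b_r|.
\]
By induction,
\[
 |b_rb_{r+1}|\lesssim\eps^r,\qquad r\in\{1,\dots,m\}.
\]
Now apply the upper bound in \eqref{eq:t} to the last pair:
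\[
 x\lesssim|b_mb_{m+1}|+\eps b_m^2
 \leq|b_mb_{m+1}|+\eps|b_{m-1}b_m|\lesssim\eps^m.
\]
Thus $\delta+x\gtrsim x^{1/m}$, and this also holds trivially if
$\eps>\eps_0$. Since $m\geq2$, the term $x$ can be absorbed when $x$ is
small.
\end{proof}

\subsection{The complex case}

\begin{proof}[Proof of Lemma~\ref{lem:defect}(2)]
Suppose that there is a sequence of matrices of type $(p,m)$ with
$x\to0$ and $\delta<Lx$. In this proof, implied constants may depend on
$L$. Passing to a subsequence, we may assume that $J$ is constant, that
$w$ converges, and that $M\to M^0$. We may also assume that the order
of the moduli of the entries in each row of $A$ is constant. The limit
$M^0$ satisfies \eqref{eq:M}, and \eqref{eq:t} becomes
\begin{equation}\label{eq:t-complex}
 t_{ij}=O(x),\qquad
 t_{ij}\leq-\kappa x+O(x)\bigl(|b_i|^2+|b_j|^2\bigr).
\end{equation}
Fix $\ell\in J$, and label the indices outside $J$ so that
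$|b_1|\geq|b_2|\geq\cdots$. There are at least four of them, since
$m\geq3$.

\emph{Three entries have order $\sqrt x$.}
For complex numbers $z_1,z_2,z_3$,
\[
 |\re(z_1z_2z_3)|\leq
 |\re z_1|\,|z_2z_3|+|\re z_2|\,|z_1z_3|+|\re z_3|\,|z_1z_2|.
\]
Apply this to $u_{12},u_{23},u_{31}$. By \eqref{eq:triple},
\eqref{eq:M}, and \eqref{eq:t-complex}, we get
$|b_1b_2b_3|^2\lesssim x\,|b_1b_2b_3|\,|b_1|$, and so
$|b_2b_3|\lesssim x$. In particular, $b_3,b_4\to0$. Then
\eqref{eq:t-complex} gives $t_{34}\leq-\kappa x/2$ eventually, whence
$|b_3b_4|\gtrsim x$. The chain
\[
 x\lesssim|b_3b_4|\leq|b_3|^2\leq|b_2b_3|\lesssim x
\]
shows that $|b_2|\asymp|b_3|\asymp|b_4|\asymp\sqrt x$.

\emph{The largest entry has the same order.}
Suppose not. Along a further subsequence,
\[
 |b_1|/\sqrt x\to\infty,\qquad b_1/|b_1|\to\beta_1,\qquad
 b_j/\sqrt x\to\beta_j\ne0\quad(j=2,3,4).
\]
Put $u^0_{ij}=\beta_i\overline{\beta_j}M^0_{ij}$. Dividing
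$t_{1j}=O(x)$ by $|b_1|\sqrt x$ shows that $u^0_{1j}=\mathrm i\,a_j$
with $a_j$ real, for $j=2,3,4$. For distinct $i,j\in\{2,3,4\}$, the
second estimate in \eqref{eq:t-complex} gives $\re u^0_{ij}<0$. On the
other hand,
\[
 a_ia_j\re u^0_{ij}=\re\bigl(u^0_{1i}u^0_{ij}u^0_{j1}\bigr)
 =|\beta_1\beta_i\beta_j|^2\re\bigl(M^0_{1i}M^0_{ij}M^0_{j1}\bigr)>0.
\]
Thus the three real numbers $a_2,a_3,a_4$ have pairwise negative
products, which is impossible. Hence $b_1=O(\sqrt x)$.

\emph{Four obtuse directions.}
The preceding steps apply to every $\ell\in J$. Therefore
$A_{\ell i}=O(\sqrt x)$ for all $i\notin J$, and $g_i\to\ee_i$. Put
$\omega_i=\lim\ee_i^*w$. By \eqref{eq:restriction},
\[
 M^0_{ij}=(1+1/m)\,\omega_i\overline{\omega_j}\qquad(i\ne j).
\]
Fix one row, and pass to a subsequence on which
$b_i/\sqrt x\to\beta_i$ for $i=1,2,3,4$. By \eqref{eq:t-complex}, the
numbers $\zeta_i=\beta_i\omega_i$ satisfy
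$\re(\zeta_i\overline{\zeta_j})<0$ for all distinct $i,j$. But among
four nonzero vectors in the plane, two make an angle of at most
$\pi/2$. This contradiction completes the proof.
\end{proof}

\section{Comparison with the G\aa rding bound}\label{sec:comparison}

\subsection{The boundary near the cusp}

The functions $e_1,\dots,e_{k-1}$ are positive at $v(0,1/k)$. Near this
point, membership of $v(s,y)$ in $\Gamma(n,k)$ is therefore equivalent
to $e_k(v(s,y))\geq0$. Since $e_k$ is affine in $y$, this says that
$y\leq y_\Gamma(s)$, where
\begin{equation}\label{eq:linear}
 y_\Gamma(s)=\frac{e_k\bigl(1^{[k]},(-s)^{[n-k-1]}\bigr)}
                  {e_{k-1}\bigl(1^{[k]},(-s)^{[n-k-1]}\bigr)}
 =\frac1k-\frac{(n-k-1)(k+1)}{2k}\,s+O(s^2).
\end{equation}
Thus $y_\Gamma$ and $y_\R$ have the same limit at $s=0$, but by
\eqref{eq:real-cusp} their difference has order $s^{1/k}$. No convex
set containing $\Lambda_\R^\downarrow(n,k)$ can reproduce this
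behavior, because it contains the segment used in the proof of
Theorem~\ref{thm:main}.

\subsection{The two fields in order four}

For $(n,k)=(4,2)$, a full description of the real spectra is given in
\cite[Section~2]{ABDLR}:
\begin{equation}\label{eq:real-four}
 \Lambda_\R(4,2)=\{\lambda\in\Gamma(4,2):e_2(\lambda)^2\geq4e_4(\lambda)\}.
\end{equation}
Together with Proposition~\ref{prop:four}, it gives
\[
 y_\R(s)=\frac12-\sqrt{\frac s2}+O(s),\qquad
 y_\C(s)=\frac{1-2s}{2-s}=\frac12-\frac34s+O(s^2).
\]
The first formula agrees with \eqref{eq:real-cusp}. The second shows
that the hypothesis $k\geq3$ cannot be removed from
\eqref{eq:complex-cusp}.

For an explicit example, take $\lambda=(10,4,-1,-2)$, for which a
complex matrix was found numerically in \cite{JMPP}. The matrix
\eqref{eq:bordered} realizes this spectrum exactly, with
\[
 \nu=\frac{10}9,\qquad a=\frac89,\qquad d=\frac{91}{27}.
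\]
Since $e_2(\lambda)=0$ and $e_4(\lambda)=80$, \eqref{eq:real-four}
shows that no real $2$-locally positive semidefinite matrix does.

\section{Convex hulls and absolute incoherence}\label{sec:consequences}

We use the following case of \cite[Proposition~24]{Renegar}: for
$k\geq2$, every proper face of $\Gamma(n,k)$ is either a face of
$\R^n_+$ or an extreme ray.

\begin{corollary}[Convex hull]\label{cor:hull}
The convex hull of $\Lambda_\C(n,k)$ equals $\Gamma(n,k)$ if and only
if $k\in\{1,n-1,n\}$ or $(n,k)=(4,2)$.
\end{corollary}
\begin{proof}
Sufficiency is part of Theorem~\ref{thm:main}. In all other cases that
theorem gives a vector in $\Gamma(n,k)\setminus\Lambda_\C(n,k)$.
Subtract a nonnegative multiple of $\mathbf1$ to reach a boundary point
$\lambda$ of $\Gamma(n,k)$. By \eqref{eq:monotone}, $\lambda$ is not in
$\Lambda_\C(n,k)$, and in particular not in $\R^n_+$. It therefore
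spans an extreme ray of $\Gamma(n,k)$. If it were a convex combination
of vectors of the cone $\Lambda_\C(n,k)$, these would all lie on that
ray, and $\lambda$ itself would belong to $\Lambda_\C(n,k)$.
\end{proof}

A \emph{state} is a complex positive semidefinite matrix $\rho$ of
trace $1$. It is \emph{absolutely $k$-incoherent} if
$U\rho U^*\in\FW_k(n)$ for every unitary $U$. It is shown in
\cite{JMPP} that this holds whenever the spectrum of $\rho$ lies in the
dual cone $\Gamma(n,k)^{\mathrm d}$.

\begin{corollary}[Absolute incoherence]\label{cor:incoherence}
This condition is necessary for absolute $k$-incoherence in dimension
$n$ if and only if $k\in\{1,n-1,n\}$ or $(n,k)=(4,2)$. In particular, a
state $\rho$ of order $4$ is absolutely $2$-incoherent if and only if
$\tr\rho^2\leq1/3$.
\end{corollary}
\begin{proof}
The cone $\FW_k(n)$ is closed, and its dual consists of the $k$-locally
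positive semidefinite matrices \cite[Lemma~3.2]{LuoYang}. Let $\rho$
and a Hermitian matrix $H$ have spectra $q$ and $\lambda$. By
Birkhoff's theorem, the minimum of $\tr(U\rho U^*H)$ over unitary $U$
is the least inner product of $q$ with a permutation of $\lambda$.
Hence $\rho$ is absolutely $k$-incoherent precisely when
$q\in\Lambda_\C(n,k)^{\mathrm d}$. This dual cone lies in $\R^n_+$, so
its nonzero elements are multiples of spectra of states.

For $k\geq2$, the inequality $\|\lambda\|\leq e_1(\lambda)$ shows that
$\Lambda_\C(n,k)$ has a compact base, so its convex hull is closed.
Thus $\Lambda_\C(n,k)^{\mathrm d}=\Gamma(n,k)^{\mathrm d}$ if and only
if $\conv\Lambda_\C(n,k)=\Gamma(n,k)$, and Corollary~\ref{cor:hull}
applies. For $k=1$ the cones are equal. Finally, $\Gamma(4,2)$ is the
circular cone of half-angle $\pi/3$ about $\mathbf1$. Its dual has
half-angle $\pi/6$ and is given by $e_1(q)\geq\sqrt3\,\|q\|$.
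\end{proof}

\section{Conclusions}\label{sec:conclusions}

For every $n$ and $k$, we have decided the convexity of the ordered
real spectra and of the unordered complex spectra of $k$-locally
positive semidefinite matrices. Beyond $k\in\{1,n-1,n\}$, the only
convex case is the complex pair $(4,2)$, where the G\aa rding cone is
exact. Every nonconvex case follows from one estimate, obtained by
testing a matrix against the sparse summands of a spectral projection.
Over $\R$ this estimate has the optimal order.

Two questions about complex matrices are not answered here.
Theorem~\ref{thm:main} does not decide whether the ordered set
$\Lambda_\C^\downarrow(n,2)$ is convex for $n\geq5$, and
\eqref{eq:complex-cusp} does not give the exact order of
$1/k-y_\C(s)$.

\end{document}
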